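\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\projdim}{proj\,dim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\lin}{\mathrm{lin}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Linear syzygies and $f$-vectors of simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf Mathematics Subject Classification:} Primary 13D02; Secondary 13F55, 05E45.
{\bf Keywords:} linear strand, Betti sequence, $f$-vector, Kruskal--Katona theorem, Gorenstein ideal.}

\begin{abstract}
Let $M$ be a graded torsion-free module over a polynomial ring, for instance an
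arbitrary homogeneous ideal. We prove that the Betti numbers in the linear strand
of $M$ form the $f$-vector of a simplicial complex. More precisely, the ranks of
the terms and of the homology of a subcomplex of such a strand obey exactly the same
relations as the face numbers and Betti numbers of a simplicial complex.
It follows that the whole Betti sequence of an ideal whose resolution is linear up to
its last step is the $f$-vector of an acyclic complex. In contrast, the Betti
sequence of a Gorenstein monomial ideal need not be an $f$-vector.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $S=K[x_1,\dots,x_n]$ is a standard graded polynomial ring over an
arbitrary field $K$, and modules are graded and finitely generated. A nonzero module
$M$ whose generators of least degree have degree $d$ has a \emph{Betti sequence} and a
\emph{linear Betti sequence},
\[
\beta(M)=(\beta_0(M),\beta_1(M),\dots),\qquad
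\beta^{\lin}(M)=(\beta_{0,d}(M),\beta_{1,d+1}(M),\dots).
\]
A simplicial complex $\Delta$ has an \emph{$f$-vector} and a sequence of reduced Betti numbers,
\[
f(\Delta)=(f_0,f_1,\dots),\qquad
b(\Delta)=(\dim_K\tilde H_0(\Delta;K),\dim_K\tilde H_1(\Delta;K),\dots),
\]
where $f_i$ counts the faces of dimension $i$. It is \emph{acyclic} if its reduced
homology vanishes. All finite sequences are continued by zeros.

Hibi, Kimura and Murai \cite{HKM} proposed to find natural classes of monomial ideals
whose Betti sequences are $f$-vectors. They proved that edge ideals of chordal graphs
form such a class, and they also treated componentwise linear ideals, even-dimensional
cyclic polytopes and Gorenstein monomial ideals of projective dimension at most $3$.
Some hypothesis is needed, since the edge ideal of the hexagon has Betti sequence
$(6,9,6,2)$, and two tetrahedra have at least seven triangular faces.

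We show that there is a part of the resolution on which no hypothesis is needed, not
even that the ideal be monomial: \emph{the linear Betti sequence of every nonzero
torsion-free module is an $f$-vector.}

The closest earlier results are bounds by binomial coefficients. Write
$\beta^{\lin}(M)=(b_0,\dots,b_p)$ with $b_p\neq0$, where $M$ is torsion-free.
Green's linear syzygy theorem \cite{Gr} gives $b_0\geq p+1$. The bounds
$b_i\geq\binom{p+1}{i+1}$, conjectured by Herzog, were proved by Reiner and Welker
\cite{RW} for monomial ideals and by R\"omer \cite{Ro} in general. The bound
$b_1\leq\binom{b_0}{2}$ is a form of a theorem of Atkinson \cite{At} on spaces of
matrices of bounded rank. Each of these is an instance of the Kruskal--Katona
inequalities. The sequence $(6,9,6,2)$ passes all these tests, whereas our theorem
shows that it is not the linear Betti sequence of any homogeneous ideal.

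Section 1 collects the facts on simplicial complexes and on linear strands that we use.

Section 2 contains the main result, Theorem \ref{main}. To each subcomplex of a
linear strand we attach two sequences, the ranks of its terms and the ranks of its
homology. The pairs of sequences arising from torsion-free modules turn out to be exactly the
pairs $(f(\Delta),b(\Delta))$, which were characterized by Bj\"orner and Kalai
\cite{BK}. As a consequence, the Betti table of an arbitrary module contains an
$f$-vector starting at the first nonzero entry of each column other than column $0$
(Corollary \ref{table}).

Section 3 returns to whole Betti sequences. If the resolution of a homogeneous ideal is
linear except possibly at its last step, then its Betti sequence is the $f$-vector of an
acyclic complex, and ``last step'' cannot be replaced by ``last two steps''.
We also construct Gorenstein monomial ideals with $\beta_2>\beta_1^{2-\varepsilon}$,
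so the Gorenstein case of the question of \cite{HKM} has a negative answer.

We do not determine which $f$-vectors occur as entire linear strands, and we do not
characterize the Betti sequences of all monomial ideals.

\section{Compressed complexes and linear strands}

The material of this section is known. We include short proofs where we need a
particular formulation.

\medskip
\noindent{\bf (1.1) The Kruskal--Katona theorem}

For $i,N\geq0$, let $C_i(N)$ consist of the first $N$ sets of $i+1$ positive integers
in the colexicographic order, in which $F$ precedes $G$ if the largest element of the
symmetric difference lies in $G$. Part (a) below is the theorem of Kruskal \cite{Kr} and
Katona \cite{Kat}, and part (b) is the version of Lov\'asz \cite[Problem 13.31]{Lo}.

\begin{Lemma}\label{KK}
Let $(f_0,f_1,\dots)$ be the $f$-vector of a simplicial complex.
\begin{itemize}
\item[(a)] For $i\geq1$, every $i$-element subset of a member of $C_i(f_i)$ belongs to
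$C_{i-1}(f_{i-1})$.
\item[(b)] If $f_j\geq\binom{x}{j+1}$ for a real number $x\geq j+1$, then
$f_i\geq\binom{x}{i+1}$ for all $i\leq j$. In particular $f_2\leq f_1^{3/2}$.
\end{itemize}
\end{Lemma}

\medskip
\noindent{\bf (1.2) Near-cones}

The next construction is due to Bj\"orner and Kalai \cite{BK}. Coning over a compressed
subcomplex is also the last step in the proof of \cite[Theorem 2.1]{HKM}.

\begin{Lemma}[Bj\"orner and Kalai]\label{nearcone}
Let $(z_i)_{i\geq0}$ and $(r_i)_{i\geq0}$ be eventually zero sequences of nonnegative
integers with $r_0=1$ and $r_{i+1}\leq z_i$ for all $i\geq 0$. Suppose that, for every
$i\geq1$ with $z_i>0$, some simplicial complex has exactly $z_i$ faces of dimension $i$ and
$r_i$ faces of dimension $i-1$. Then
\begin{itemize}
\item[(a)] $(z_0,z_1,\dots)$ is the $f$-vector of a simplicial complex, possibly $\{\emptyset\}$;
\item[(b)] there is a simplicial complex $\Delta$ with $f_i(\Delta)=z_i+r_i$ and
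$\dim\tilde H_i(\Delta)=z_i-r_{i+1}$ for all $i\geq0$, over every field.
\end{itemize}
\end{Lemma}

\begin{proof}
Put
\[
\Gamma=\{\emptyset\}\cup\bigcup_{i\geq0}C_i(r_{i+1}),\qquad
\Gamma^+=\{\emptyset\}\cup\bigcup_{i\geq0}C_i(z_i).
\]
Then $\Gamma\subset\Gamma^+$. By Lemma \ref{KK} (a), removing one element from a member
of $\Gamma^+$ gives a member of $\Gamma$. So both families are simplicial complexes, and
$\Gamma^+$ proves (a).

Let $\cone(\Gamma)$ be the cone over $\Gamma$ with apex $0$, and let
$\Delta=\Gamma^+\cup\cone(\Gamma)$. Then $f_i(\Delta)=z_i+r_i$. As the cone is acyclic,
$\tilde H_i(\Delta)\cong H_i(\Delta,\cone(\Gamma))$. The relative chain complex has basis
$\Gamma^+\setminus\Gamma$ and zero differential, which proves (b).
\end{proof}

\medskip
\noindent{\bf (1.3) Linear strands}

Let $M\neq0$ be a module of initial degree $d$ with minimal free resolution
$(F_\bullet,\partial)$, and let $V=S_1$. By minimality, $F_i$ has no nonzero element of degree
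less than $d+i$. Hence $U_i=(F_i)_{d+i}$ is spanned by the basis elements of degree $d+i$,
and $\partial(U_i)\subset V\otimes U_{i-1}$. The subcomplex with terms $S\otimes U_i$ is the
\emph{linear strand} of $M$.

A \emph{linear subcomplex} $L$ of $M$ is a sequence of subspaces $L_i\subset U_i$ with
$\partial(L_i)\subset V\otimes L_{i-1}$ for all $i\geq1$. We identify it with the complex of
free modules $S\otimes L_i$. Write $r_i(L)$ for the rank of
$\partial\colon S\otimes L_i\to S\otimes L_{i-1}$, and put $r_0(L)=1$.

\begin{Lemma}\label{basic}
Let $L$ be a nonzero linear subcomplex of $M$.
\begin{itemize}
\item[(a)] For $i\geq1$, the map $\partial\colon L_i\to V\otimes L_{i-1}$ is injective.
In particular $L_0\neq0$.
\item[(b)] If $M$ is torsion-free, then $r_1(L)\leq\dim_KL_0-1$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) A cycle in $F_i$ is a boundary, so it lies in $(x_1,\dots,x_n)F_i$. This submodule is zero
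in degree $d+i$.

(b) The cokernel of $S\otimes L_1\to S\otimes L_0$ maps onto the submodule of $M$ generated
by $L_0$. That submodule is nonzero and torsion-free, so it has positive rank.
\end{proof}

\section{Linear syzygies of torsion-free modules}

For a nonzero linear subcomplex $L$ of a torsion-free module, define
\[
f(L)=(\dim_KL_0,\dim_KL_1,\dots),\qquad
b(L)=(\rank H_0(L)-1,\rank H_1(L),\rank H_2(L),\dots).
\]
With our convention $r_0(L)=1$, the $i$th entry of $b(L)$ is
$\dim_KL_i-r_i(L)-r_{i+1}(L)$ for every $i\geq0$.

\begin{Theorem}\label{main}
Let $f$ and $b$ be sequences of integers. The following conditions are equivalent, where the
number of variables of $S$ is allowed to vary:
\begin{itemize}
\item[(i)] some torsion-free $S$-module has a nonzero linear subcomplex $L$ with $f(L)=f$ and $b(L)=b$;
\item[(ii)] some homogeneous ideal of $S$ has such a linear subcomplex;
\item[(iii)] there is a simplicial complex $\Delta$ with at least one vertex such that
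$f(\Delta)=f$ and $b(\Delta)=b$.
\end{itemize}
In particular, $\beta^{\lin}(M)$ is the $f$-vector of a simplicial complex for every nonzero
torsion-free module $M$.
\end{Theorem}

The idea is to evaluate $L$ at a general point. The cycles and boundaries of the resulting
complex of vector spaces assemble into new linear subcomplexes with fewer generators.
These play the role of the link and the deletion of a vertex.

For $a\in K^n$, let $\partial_a\colon L_i\to L_{i-1}$ be the map obtained from $\partial$ by
substituting $a$ for $(x_1,\dots,x_n)$. It depends linearly on $a$, and
$\partial_a\partial_a=0$. Call $a$ \emph{general} for $L$ if $\partial_a$ has rank $r_i(L)$ on
$L_i$ for all $i\geq1$. If $K$ is infinite, general points exist, because it suffices to avoid the
zeros of finitely many nonzero minors. For a general $a$ put
\[
Z_i=\Ker(\partial_a\colon L_i\to L_{i-1})\quad(i\geq1),\qquad
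B_i=\partial_a(L_{i+1})\quad(i\geq0).
\]
Thus $B_i\subset Z_i$ for $i\geq1$.

The following observation is standard in the theory of spaces of matrices of bounded rank,
and goes back to Flanders \cite{Fl} and Atkinson \cite{At}.

\begin{Lemma}[Flanders and Atkinson]\label{FA}
One has $\partial_c(Z_i)\subset B_{i-1}$ for all $c\in K^n$ and all $i\geq1$.
\end{Lemma}

\begin{proof}
Let $r=r_i(L)$. The minors of size $r+1$ of $\partial$ vanish identically on $L_i$, so
$\partial_a+t\partial_c=\partial_{a+tc}$ has rank at most $r$ over $K(t)$.
Choose $w_1,\dots,w_r\in L_i$ such that the $\partial_aw_j$ form a basis of $B_{i-1}$, and let
$z\in Z_i$. The $r+1$ vectors
\[
(\partial_a+t\partial_c)w_1,\ \dots,\ (\partial_a+t\partial_c)w_r,\qquad
\partial_cz=t^{-1}(\partial_a+t\partial_c)z
\]
lie in the image of $\partial_a+t\partial_c$. Hence they are linearly dependent over $K(t)$.
Their coordinates are polynomials in $t$, so they remain dependent at $t=0$.
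Therefore $\partial_cz\in B_{i-1}$.
\end{proof}

\begin{Remark}
(a) Torsion must be excluded from Theorem \ref{main}. The residue field has linear Betti
sequence $(1,n,\dots)$, which is not an $f$-vector.

(b) The ideal $(x_1,\dots,x_n)$ is resolved by the Koszul complex, and its linear subcomplexes
are dual to the graded quotients of an exterior algebra. In this case the assertion about
$f(L)$ is the Kruskal--Katona theorem for exterior algebras; see \cite{AHH}.
\end{Remark}

\begin{Example}
The $2\times2$ minors of a generic $3\times3$ matrix have the resolution
\[
0\to S(-6)\to S(-4)^9\to S(-3)^{16}\to S(-2)^9.
\]
The linear strand $L$ has $f(L)=(9,16,9)$, $r_1=r_2=8$ and $b(L)=(0,0,1)$. Let $\Gamma$ be the
graph on $\{1,\dots,8\}$ with edges $12,13,23,14,24,34,15,25$. The complex produced by the
proof below is $\cone(\Gamma)$ together with the triangle $123$. It has $f$-vector $(9,16,9)$
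and the homology of a $2$-sphere.
\end{Example}

\begin{Lemma}\label{sub}
Let $L$ be a nonzero linear subcomplex of a torsion-free module $M$, and let $a$ be general
for $L$. Then, for each $i\geq1$,
\[
L^{(i)}=(B_0,B_1,\dots,B_{i-1},Z_i,0,0,\dots)
\]
is a linear subcomplex of $M$, and $\dim_KB_0<\dim_KL_0$.
\end{Lemma}

\begin{proof}
For $z\in L_j$ one has $\partial z=\sum_{s=1}^nx_s\otimes\partial_{e_s}z$, where
$e_1,\dots,e_n$ is the standard basis of $K^n$. So Lemma \ref{FA} gives
$\partial(Z_j)\subset V\otimes B_{j-1}$ for all $j\geq1$. Since $B_j\subset Z_j$, also
$\partial(B_j)\subset V\otimes B_{j-1}$. The inequality is Lemma \ref{basic} (b), because
$\dim_KB_0=r_1(L)$.
\end{proof}

With these lemmas the theorem follows by induction on the number of generators.

\begin{proof}[Proof of Theorem \ref{main}]
The implication (ii) $\Rightarrow$ (i) is trivial.

(iii) $\Rightarrow$ (ii). Let $\Delta$ have vertex set $\{1,\dots,n\}$. The minimal free
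resolution of $(x_1,\dots,x_n)$ has basis elements $e_F$ in homological degree $|F|-1$, indexed
by the nonempty sets $F\subset\{1,\dots,n\}$, with
$\partial e_F=\sum_{s\in F}\pm x_se_{F\setminus\{s\}}$ for $|F|\geq2$. The $e_F$ with
$F\in\Delta$ span a linear subcomplex $L$ with $f(L)=f(\Delta)$. Over the fraction field of $S$,
the change of basis $e_F\mapsto e_F/\prod_{s\in F}x_s$ turns $L$ into the simplicial chain
complex of $\Delta$. Hence $b(L)=b(\Delta)$.

(i) $\Rightarrow$ (iii). Extension of the field preserves minimal resolutions, ranks, and the
Betti numbers of simplicial complexes. It also preserves torsion-freeness, since a torsion-free
module embeds in a free one. So we may assume that $K$ is infinite.

Fix the torsion-free module $M$. We prove (iii) for all its nonzero linear subcomplexes $L$ by
induction on $\dim_KL_0$. Put
\[
r_i=r_i(L),\qquad z_i=\dim_KL_i-r_i\qquad(i\geq0),
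\]
and choose a point $a$ which is general for $L$. Then $\dim_KB_{i-1}=r_i$ and $\dim_KZ_i=z_i$
for $i\geq1$. We have $r_{i+1}\leq z_i$ for all $i$. For $i\geq1$ this holds because
$B_i\subset Z_i$, and for $i=0$ it is Lemma \ref{basic} (b).

Let $i\geq1$ with $z_i>0$. By Lemma \ref{sub}, $L^{(i)}$ is a nonzero linear subcomplex of $M$
whose term in homological degree $0$ is smaller than $L_0$. The induction hypothesis shows that
\[
f(L^{(i)})=(r_1,\dots,r_i,z_i)
\]
is the $f$-vector of a simplicial complex. That complex has $z_i$ faces of dimension $i$ and
$r_i$ faces of dimension $i-1$. (If $\dim_KL_0=1$, then $B_0=0$, and Lemma \ref{basic} (a) shows
that no such $i$ exists. This starts the induction.)

The hypotheses of Lemma \ref{nearcone} are now verified. It yields a complex $\Delta$ with
\[
f_i(\Delta)=z_i+r_i=\dim_KL_i,\qquad
\dim_K\tilde H_i(\Delta;K)=\dim_KL_i-r_i-r_{i+1}
\]
for all $i\geq0$. Thus $f(\Delta)=f(L)$ and $b(\Delta)=b(L)$.
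\end{proof}

Applying part (a) of Lemma \ref{nearcone} in the last step gives one more $f$-vector.

\begin{Corollary}\label{cycles}
If $L$ is a nonzero linear subcomplex of a torsion-free module, then
$(\dim_KL_i-r_i(L))_{i\geq0}$ is the $f$-vector of a simplicial complex.
\end{Corollary}

Since syzygy modules are torsion-free, the theorem constrains every Betti table.

\begin{Corollary}\label{table}
Let $N$ be any module and let $1\leq k\leq\projdim N$. Let $e$ be the least integer with
$\beta_{k,e}(N)\neq0$, and put $b_i=\beta_{k+i,e+i}(N)$. Then $(b_0,b_1,\dots)$ is the
$f$-vector of a simplicial complex. In particular, if $b_j\geq\binom{x}{j+1}$ for a real number
$x\geq j+1$, then
\[
b_i\geq\binom{x}{i+1}\qquad\text{for all }i\leq j.
\]
\end{Corollary}

\begin{proof}
The sequence is the linear Betti sequence of the $k$th syzygy module of $N$, which is a nonzero
submodule of a free module. Apply Theorem \ref{main} and Lemma \ref{KK} (b).
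\end{proof}

The case $x=j+1$ recovers the bounds of Green and R\"omer. For a pure resolution, Corollary
\ref{table} says that the Betti numbers along any run of consecutive shifts, starting in a column
$k\geq1$, form an $f$-vector. One cannot in general take $b_0$ to count faces of dimension $k-1$
instead of vertices. That would imply Herzog's conjectured bounds for $k$th syzygies, which
McCullough \cite{Mc} has disproved.

\section{Almost linear resolutions and Gorenstein monomial ideals}

Let $I\neq0$ be a homogeneous ideal with minimal free resolution $F_\bullet$. Write $\rho_i$ for
the rank of $F_i\to F_{i-1}$ and put $\rho_0=1$, so that
\[
\beta_i(I)=\rho_i+\rho_{i+1}\qquad(i\geq0).
\]
The cone over a complex with $f$-vector $(\rho_1,\rho_2,\dots)$ has $f$-vector $\beta(I)$.
Conversely, by a theorem of Kalai (see \cite[Lemma 1.1]{HKM}), if $\beta(I)$ is the $f$-vector of
an acyclic complex, then $(\rho_1,\rho_2,\dots)$ is an $f$-vector.

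We say that $I$ is \emph{linear for $k$ steps} if there is an integer $d$ such that $F_i$ is
generated in degree $d+i$ for $0\leq i\leq k$. Following \cite{EHU}, the resolution is
\emph{almost linear} if this holds with $k=\projdim I-1$. The Kruskal--Katona inequalities for the
ranks persist one step beyond the linear range.

\begin{Theorem}\label{almost}
Let $I\neq0$ be a homogeneous ideal.
\begin{itemize}
\item[(a)] If $I$ is linear for $k\geq0$ steps, then $(\rho_1,\dots,\rho_{k+1})$ is the $f$-vector
of a simplicial complex.
\item[(b)] If $I$ has an almost linear resolution, then $\beta(I)$ is the $f$-vector of an acyclic
simplicial complex.
\end{itemize}
\end{Theorem}

\begin{proof}
The truncation $F_k\to\dots\to F_0$ is a linear subcomplex $L$ with $r_i(L)=\rho_i$ for $i\leq k$.
Hence $\dim_KL_i-r_i(L)=\rho_{i+1}$ for $0\leq i\leq k$, and (a) follows from Corollary
\ref{cycles}. If $k=\projdim I-1$, then (a) accounts for all the nonzero ranks, and the cone over
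the complex in (a) proves (b). The case $\projdim I=0$ is trivial.
\end{proof}

The Stanley--Reisner ideal of the boundary of an even-dimensional cyclic polytope has an almost
linear resolution \cite{TH}. So Theorem \ref{almost} (b) contains \cite[Theorem 1.9]{HKM}, and shows
that the complex there can be chosen acyclic.

The next example has the Betti sequence found by Bruns and Hibi \cite{BrHi} and discussed in
\cite[Example 1.8]{HKM}. We need its shifts, so we verify them.

\begin{Example}
Let $I$ be generated by the fourteen monomials $x_ix_{i+1}x_{i+3}$ and $x_ix_{i+2}x_{i+3}$, where
$i\in\mathbb Z/7$, and let $\Sigma$ be the simplicial complex with Stanley--Reisner ideal $I$.
The fourteen triples form two disjoint Fano planes. It follows that $21$ of the $4$-sets contain two
triples, and the other $14$ contain one. Thus $\dim\Sigma=2$.

The maps $i\mapsto ai+b$ with $a\neq 0$ preserve $\Sigma$ and are transitive on the $5$-sets. In
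$\{0,1,2,3,4\}$ the missing triangles are $124$, $134$, $013$, $023$. Their boundaries are seen to be
null-homologous, in this order, from the $4$-sets $0124$, $1234$, $0134$, $0123$. Hence
$\tilde H_1(\Sigma_W;K)=0$ whenever $|W|\geq5$. The reduced Euler characteristic of $\Sigma_W$ is
$0,2,6$ for $|W|=5,6,7$. Hochster's formula \cite[Theorem 5.5.1]{BH} now gives the resolution
\[
0\to S(-7)^6\to S(-6)^{14}\to S(-4)^{21}\to S(-3)^{14}\to I\to0.
\]
This ideal is linear for one step and has projective dimension $3$. Its ranks are $(13,8,6)$, which is
not an $f$-vector, because eight edges span at most five triangles. So $\rho_{k+2}$ cannot be added in
Theorem \ref{almost} (a), and (b) fails if the last two steps are left unrestricted.
\end{Example}

Gorenstein monomial ideals of projective dimension at most $3$ have Betti sequences which are
$f$-vectors \cite[Section 3]{HKM}, and by Theorem \ref{almost} so do all Gorenstein ideals with almost
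linear resolution. In general the Gorenstein property is not enough.

\begin{Theorem}\label{gor}
For every $\varepsilon>0$ there is a Gorenstein squarefree monomial ideal $J$ with
$\beta_2(J)>\beta_1(J)^{2-\varepsilon}$. For $\varepsilon\leq1/2$, the sequence $\beta(J)$ is not the
$f$-vector of a simplicial complex.
\end{Theorem}

We use Bier's construction; see \cite[Section 5.6]{Ma}, and \cite{Mu} for an algebraic treatment.
Let $I\neq0$ be a proper squarefree monomial ideal in variables $x_v$, $v\in E$. Take new variables
$y_v$, and let $I^\vee$ be generated by the monomials $\prod_{x_v\in P}y_v$, where $P$ runs over the
minimal primes of $I$. Bier's theorem says that
\[
I+I^\vee+(x_vy_v:v\in E)
\]
is the Stanley--Reisner ideal of a simplicial sphere. In particular it is Gorenstein.

\begin{proof}[Proof of Theorem \ref{gor}]
Let $k\geq2$. An \emph{arc} is a set of $k$ consecutive elements of $\mathbb Z/(2k+1)$. Take variables
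$x_{j,0},x_{j,1}$ for $j\in\mathbb Z/(2k+1)$, and let $I$ be generated by the
\[
m=(2k+1)2^k
\]
monomials $\prod_{j\in T}x_{j,w_j}$, where $T$ is an arc and $w\in\{0,1\}^T$. Let $J$ be the Gorenstein
ideal obtained from $I$ by Bier's construction.

\smallskip
{\bf (First syzygies)} The syzygies on a set of monomials are generated by the relations
\[
r(u,v)=\frac{\lcm(u,v)}{u}\,e_u-\frac{\lcm(u,v)}{v}\,e_v.
\]
Call two generators of $I$ \emph{adjacent} if one arises from the other by changing a single $w_j$, or by
deleting the variable at one end of the arc and adding a variable beyond the other end. Each generator
is adjacent to $k+4$ others.

Let $u,v$ be generators of $I$ on arcs $T,T'$. Since $2k+1$ is the size of the cycle, $T\cup T'$ is an
interval with $T$ and $T'$ at its ends. Change the values $w_j$ of $u$ on $T\cap T'$ one at a time until
they agree with those of $v$, and then slide the arc from $T$ to $T'$. This joins $u$ to $v$ by a path
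of adjacent generators, all dividing $\lcm(u,v)$. Hence $r(u,v)$ is a combination of the relations
between adjacent generators, of which there are $m(k+4)/2$.

The minimal primes of $I$ are the ideals $(x_{j,0},x_{j,1}:j\in C)$, where $C$ is a minimal set meeting
every arc. A set meets every arc if and only if the gaps between its cyclically consecutive elements are
at most $k$. If $C$ is minimal, then any two consecutive gaps have sum at least $k+1$. The sum of all the
gaps is $2k+1$, so $|C|\leq3$. Therefore $J$ is generated by $I$ and at most
$e=(2k+1)^3+4k+2$ further monomials. Counting relations, we obtain
\[
\beta_1(J)\leq\frac{m(k+4)}2+e(m+e)=O(k^42^k).
\]

\smallskip
{\bf (Second syzygies)} Fix $w\in\{0,1\}^{2k+1}$ and put $x^w=\prod_jx_{j,w_j}$. Let $J_w$ be the ideal
generated by those generators of $J$ which divide $x^w$. It has $2k+1$ generators, one for each arc.
By the sliding argument, its syzygy module is generated by the $2k+1$ relations between consecutive arcs.
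These have the same degree and distinct multidegrees, so they are minimal generators.

The syzygy module has rank $2k$, so $\beta_2(J_w)\neq0$. Any $2k$ of the relations correspond to a path,
and hence are linearly independent over the polynomial ring. Thus every nonzero multigraded second syzygy
involves all $2k+1$ relations, and its multidegree is divisible by $x^w$. Minimal syzygies of $J_w$ have
multidegrees dividing $x^w$, so $\beta_{2,x^w}(J_w)\neq0$. By Hochster's formula,
$\beta_{2,x^w}(J)=\beta_{2,x^w}(J_w)$. Summing over $w$ gives
\[
\beta_2(J)\geq2^{2k+1}.
\]

For large $k$ the two estimates yield $\beta_2(J)>\beta_1(J)^{2-\varepsilon}$. The last assertion follows
from Lemma \ref{KK} (b).
\end{proof}

\end{document}
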